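\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{restated}[1]{\renewcommand{\reptitle}{#1}\begin{repinner}}{\end{repinner}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SxS}{(S^2\times S^2)}
\newcommand{\ttimes}{\mathbin{\widetilde{\times}}}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}

\title{Exotic projective spaces and the $K3$ surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the exotic smooth structures on non-orientable 4--manifolds constructed by Cappell--Shaneson and by Kreck agree. If $Q$ is any Cappell--Shaneson exotic $\RP^4$, then $\RP^4\cs K3$ is diffeomorphic to $Q\cs 11\SxS$, and $Q\cs K3$ is diffeomorphic to $\RP^4\cs 11\SxS$. We also show that the two matrices available in the Cappell--Shaneson construction correspond to $+1$ and $-1$ surgery on one null-homotopic torus in the standard $\RP^4$. As an application, all Cappell--Shaneson exotic $\RP^4$'s become diffeomorphic after a single stabilization.
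\end{abstract}

\maketitle

\section{Introduction}

The first exotic closed 4--manifolds were non-orientable. Cappell and Shaneson \cite{CS} removed a neighborhood of $\RP^1$ from $\RP^4$ and replaced it with a bundle of punctured 3--tori over the circle. The resulting manifold $Q$ is homeomorphic to $\RP^4$ \cite{HKT}, but the two are not diffeomorphic, even after connected sum with any number of copies of $S^2\times S^2$. The construction depends on a matrix, for which there are essentially two choices, and on a gluing map. We call any manifold obtained in this way a \emph{Cappell--Shaneson $\RP^4$}. See \cite{AR,Akb84,Gom10} for work on these manifolds and their double covers, and \cite{FS} for another exotic $\RP^4$.

A second construction is due to Kreck \cite{Kre}. He showed that for many non-orientable 4--manifolds $X$, including $\RP^4$, the sum $X\cs K3$ is homeomorphic but not stably diffeomorphic to $X\cs 11\SxS$. Smaller examples were later found by Akbulut \cite{Akb88}, and Bais and Torres \cite{BT} related examples of Akbulut's type to the torus bundles of Cappell and Shaneson. The survey \cite{KPR} gives an overview.

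Thus $\RP^4\cs 11\SxS$ has two classical exotic copies, $\RP^4\cs K3$ and $Q\cs 11\SxS$. Are they the same? The stable classification shows that they become diffeomorphic after adding further copies of $S^2\times S^2$ (see \cite{Kre,HKT}), but such summands cannot in general be cancelled in the smooth category, and to our knowledge the question has not been answered. Our first result is that they are the same, and that the roles of $Q$ and $\RP^4$ can also be exchanged.

\begin{theorem}\label{thm:RP4}
For every Cappell--Shaneson $\RP^4$, denoted $Q$, there are diffeomorphisms
$$\RP^4\cs K3\cong Q\cs 11\SxS\quad\text{and}\quad Q\cs K3\cong \RP^4\cs 11\SxS.$$
\end{theorem}

In particular, the \emph{standard} manifold $\RP^4\cs 11\SxS$ has the $K3$ surface as a smooth connected summand.

The Cappell--Shaneson construction can be carried out along any orientation-reversing circle whose square is null-homotopic (Definition \ref{def:CS}). Theorem \ref{thm:RP4} holds in this generality, with no other condition on the fundamental group.

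\begin{theorem}\label{thm:general}
Let $X$ be a connected non-orientable 4--manifold.
\begin{enumerate}
\item If $X_A$ is any Cappell--Shaneson modification of $X$, then
$$X\cs K3\cong X_A\cs 11\SxS\quad\text{and}\quad X_A\cs K3\cong X\cs 11\SxS.$$
\item Whether or not $X$ admits such a modification, $X\cs K3\cong X'\cs 10\SxS$ for some smooth 4--manifold $X'$.
\end{enumerate}
\end{theorem}

Next we compare the two Cappell--Shaneson matrices, which we call $A_+$ and $A_-$. They differ by a twist along a torus in the fiber, and such a change of monodromy is a torus surgery on the total space (see \cite{Gom10} and \cite[Section 6.1]{LM}). We show that a third surgery on the same torus undoes the construction altogether. Read backwards, this produces the exotic structures from the standard one.

\begin{theorem}\label{thm:torus}
Every Cappell--Shaneson modification of $X$ is obtained by surgery on a single null-homotopic torus $T\subset X$. This surgery belongs to a family $\{X_k\}_{k\in\Z}$ of surgeries on $T$ such that
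\begin{enumerate}
\item $X_0=X$, and $X_{\pm1}$ is a modification of $X$ with matrix $A_\pm$; and
\item $X_k\cs\SxS\cong X_{k+2}\cs\SxS$ for all $k$.
\end{enumerate}
\end{theorem}

Torres recently recorded the question of whether the two examples of Cappell and Shaneson are diffeomorphic \cite[Question Q]{Tor}. We do not settle that question, but Theorem \ref{thm:torus} answers it up to one stabilization.

\begin{corollary}\label{cor:one}
If $Q$ and $Q'$ are any two Cappell--Shaneson $\RP^4$'s, then $Q\cs\SxS\cong Q'\cs\SxS$.
\end{corollary}

\subsection{Organization}\

Section \ref{sec:prelim} fixes conventions and recalls the Cappell--Shaneson construction. In Section \ref{sec:K3} we find the $K3$ surface by surgery on circles in a torus bundle, and we simplify the double of a punctured torus bundle. In Section \ref{sec:surgery} we study the surgeries on a torus in the fiber. Theorems \ref{thm:general} and \ref{thm:torus} are proved in Section \ref{sec:main}. In Section \ref{sec:RP4} we return to $\RP^4$ and prove Corollary \ref{cor:one}.

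\section{Preliminaries and Notation}\label{sec:prelim}

Manifolds and maps are smooth, and $\cong$ denotes diffeomorphism. We write $\nu N$ for a tubular neighborhood of a submanifold $N$, and $X\setminus\nu N$ for the complement of its interior. Let $B=S^1\ttimes D^3$ be the non-orientable disk bundle over the circle, and let $\Theta=S^1\ttimes S^3$ be its double. A connected sum with a non-orientable manifold does not depend on any choice of orientation.

We will often use two consequences of general position in a 4--manifold: homotopic links of circles are ambiently isotopic, and deleting such a link does not change the fundamental group.

\emph{Surgery} on a framed circle replaces $S^1\times D^3$ by $D^2\times S^2$. An orientation-preserving circle has two framings, which differ by the generator of $\pi_1(SO(3))$. If the circle is null-homotopic, it can be isotoped into a ball, and the two surgeries are connected sum with $S^2\times S^2$ and with the twisted bundle $S^2\ttimes S^2$.

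Call a 4--manifold \emph{almost spin} if its universal cover is spin. A manifold fails to be almost spin exactly when it contains an immersed sphere on which $w_2$ is non-zero. Such a sphere can be moved off any link of circles, so this failure persists under any modification supported near such a link.

\begin{lemma}\label{lem:framing}
Suppose $Z'$ is obtained from a connected 4--manifold $Z$ by surgery on $n$ null-homotopic circles. If $Z'$ is almost spin, or if $Z$ is not almost spin, then $Z'\cong Z\cs n\SxS$.
\end{lemma}

\begin{proof}
In the first case $Z'$ has no summand $S^2\ttimes S^2$. In the second, dragging a trivial circle across a sphere with $w_2\neq0$ changes its framing, so the framings are irrelevant (see \cite[Section 5.2]{GS}).
\end{proof}

Let $\gamma\subset X$ and $\delta\subset M$ be orientation-reversing circles in 4--manifolds. A \emph{gluing} is an orthogonal isomorphism between their normal bundles, covering a diffeomorphism of the circles. It determines the \emph{circle sum}
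$$X\cs_{\gamma=\delta}M=(X\setminus\nu\gamma)\cup(M\setminus\nu\delta),$$
which depends only on the isotopy class of the gluing. The fundamental group of the circle sum is obtained from $\pi_1(X)*\pi_1(M)$ by identifying $\gamma$ with $\delta$.

\begin{lemma}\label{lem:unit}
Let $Z$ be closed and simply connected, and let $\delta$ generate $\pi_1(\Theta\cs Z)$. Then $X\cs_{\gamma=\delta}(\Theta\cs Z)\cong X\cs Z$ for every gluing.
\end{lemma}

\begin{proof}
We may assume that $\delta$ is the core of one half of $\Theta=B\cup B$ and that $Z$ is summed onto the other half. The gluing extends linearly to a diffeomorphism from that other half to $\nu\gamma$.
\end{proof}

For $A\in GL(3,\Z)$ with $\det A=-1$, let $M_A$ be the mapping torus of $A:T^3\to T^3$. Its zero section $\delta$ is orientation-reversing. We have $\pi_1(M_A)=\Z^3\rtimes_A\langle t\rangle$, where $t$ is the class of $\delta$. Since the monodromy is linear, the tangent bundle of $M_A$ is pulled back from the circle, so $w_2(M_A)=0$.

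\begin{definition}\label{def:CS}
A \emph{Cappell--Shaneson matrix} is a matrix $A\in GL(3,\Z)$ with $\det A=-1$ and $\det(A^2-I)=\pm1$. Let $\gamma\subset X$ be an orientation-reversing circle with $\gamma^2=1$ in $\pi_1(X)$. For any such matrix and any gluing, we call
$$X_A=X\cs_{\gamma=\delta}M_A$$
a \emph{Cappell--Shaneson modification} of $X$ along $\gamma$. A Cappell--Shaneson $\RP^4$ is such a modification of $\RP^4$ along $\RP^1$.
\end{definition}

In $\pi_1(X_A)$ the relation $t^2=1$ kills $(A^2-I)\Z^3=\Z^3$. So every loop in a fiber of $M_A$ is null-homotopic in $X_A$.

Define
$$f_+=x^3-x^2+1\qquad\text{and}\qquad f_-=x^3-x^2-2x+1,$$
and let $A_\pm$ be multiplication by $x$ on $\Z[x]/(f_\pm)\cong\Z^3$. We include a proof of the following known fact (compare \cite{CS,AR}).

\begin{lemma}\label{lem:matrices}
Up to conjugation and inversion, the Cappell--Shaneson matrices are $A_+$ and $A_-$.
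\end{lemma}

\begin{proof}
The conditions on $A$ say that its characteristic polynomial is $f=x^3+ax^2+bx+1$, with $|f(1)|=|f(-1)|=1$. So $(a,b)$ is $(-1,0)$, $(0,-1)$, $(-1,-2)$, or $(-2,-1)$. Inverting $A$ exchanges $a$ and $b$, so we may assume $f=f_\pm$. The rings $\Z[x]/(f_\pm)$ are the rings of integers of the cubic fields of discriminant $-23$ and $49$. Both Minkowski bounds are less than two, so both rings are principal ideal domains. Therefore $\Z^3$, with $x$ acting by $A$, is a free module of rank one.
\end{proof}

Conjugating or inverting $A$ does not change the pair $(M_A,\delta)$, so every Cappell--Shaneson modification can be made with $A_+$ or $A_-$.

\section{Torus bundles and the $K3$ surface}\label{sec:K3}

\subsection{Surgery in a fiber}\

Let $H$ be the exterior of a regular fiber in the rational elliptic surface $E(1)$, so $\partial H\cong T^3$. We need the following facts, for which we refer to \cite[Sections 3.1, 8.2, and 8.3]{GS}.

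\begin{enumerate}
\item[(H1)] $H$ has a handle decomposition with one 0--handle and eleven 2--handles.
\item[(H2)] $K3\cong H\cup_\varphi H$ for some orientation-reversing diffeomorphism $\varphi$ of $\partial H$.
\item[(H3)] Every orientation-preserving diffeomorphism of $\partial H$ extends over $H$.
\end{enumerate}

For (H1), recall that $H$ is obtained from $T^2\times D^2$ by attaching twelve 2--handles along vanishing cycles, which alternate between the two circle factors of $T^2$. The first two cancel the 1--handles of $T^2\times D^2$, leaving ten of them and the 2--handle of $T^2\times D^2$. Fact (H2) says that $K3$ is the fiber sum of two copies of $E(1)$. Fact (H3) is due to Matumoto \cite{Mat}.

That $T^3$ bounds a spin manifold of signature $\pm8$ is already the source of the invariant in \cite{CS}. Here we use the handles of this manifold, rather than only its signature.

\begin{proposition}\label{prop:K3}
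Let $A\in GL(3,\Z)$ have determinant $-1$. There is a framed link $L$ of eleven circles in a fiber of $M_A$, disjoint from $\delta$, such that surgery on $L$ gives $\Theta\cs K3$, and $\delta$ generates the fundamental group of the result. We can arrange that the first component of $L$ represents any given primitive class in $H_1(T^3)$.
\end{proposition}

\begin{proof}
Let $H_0$ be $H$ with its 0--handle removed. Turning (H1) upside down, we see that $H_0$ is built from $\partial H\times I$ by attaching 2--handles along a framed link $L\subset\partial H$ with eleven components, and that its other boundary component is $S^3$. Since $H_0$ is simply connected, the components of $L$ generate $H_1(\partial H)$. After handle slides we may assume that the first one is primitive. Identify $\partial H$ with a fiber $T^3$ of $M_A$, so that this component represents the given class and $L$ misses the origin.

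Let $T^3\times[-1,1]$ be a neighborhood of the fiber. Surgery on $L\times\{0\}$ replaces this neighborhood with the double $H_0\cup_{S^3}H_0$. Indeed, each 2--handle doubles to a copy of $D^2\times S^2$, and the rest of $H_0$ doubles to the exterior of $L\times\{0\}$ in $T^3\times[-1,1]$.

The surgered manifold $M^*$ therefore consists of two copies of $H_0$, glued along $S^3$ by the identity and along $T^3$ by $A$. Cutting $M^*$ along $S^3$ and capping off with two balls gives $H\cup_AH$. Both $A$ and $\varphi$ reverse the orientation of $\partial H$, so by (H3) they differ by a diffeomorphism that extends over $H$. By (H2), $H\cup_AH\cong K3$.

It follows that $M^*$ is the connected sum of $K3$ with an $S^3$--bundle over the circle. The circle $\delta$ meets the sphere $S^3$ transversely in one point, so it generates $\pi_1(M^*)$. It reverses orientation, so the bundle is $\Theta$.
\end{proof}

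\subsection{Doubling}\

Let $C=M_A\setminus\nu\delta$, a mapping torus of the punctured 3--torus. Its double $\mathcal DC=\partial(C\times I)$ is the circle sum of two copies of $M_A$ by the identity gluing. Let $\delta'$ be a parallel copy of $\delta$ in the interior of the first copy of $C$. The fibration of $C$ induces a homomorphism $\theta:\pi_1(C\times I)\to\Z$. The kernel of its pullback to $\pi_1(\mathcal DC)$ is normally generated by the two fiber groups.

\begin{proposition}\label{prop:double}
There is a framed link of six circles in $\mathcal DC\setminus\delta'$, each in the kernel of $\theta$, on which surgery gives $\Theta\cs6\SxS$. The circle $\delta'$ generates the fundamental group of the result.
\end{proposition}

\begin{proof}
The punctured 3--torus has one 0--handle, three 1--handles, and three 2--handles. Each of these contributes two handles to the mapping torus, one of the same index and one of the next (see \cite{AR}, or the discussion of \cite[Lemma 3.3]{LM}). So the 5--manifold $C\times I$ has one 0--handle, four 1--handles, six 2--handles, and three 3--handles.

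Let $W$ be the union of the handles of index at most two. Then $\partial W$ is obtained from $\mathcal DC$ by surgery on the belt circles of the three 3--handles. These circles are null-homotopic in $C\times I$, so they lie in the kernel of $\theta$.

Now form $W'$ by attaching three 2--handles to $W$ along circles that each run once over one of the 1--handles of the fiber, and over no other 1--handle. These circles also lie in the kernel of $\theta$, so $\theta$ extends over $W'$. Since $w_2(W)=0$, there is a $\mathrm{Pin}^+$ structure on $W$, and we choose the framings so that it extends over $W'$. By general position the three attaching circles lie in the part of $\partial W$ that is common with $\mathcal DC$, and all six circles miss $\delta'$. Thus $\partial W'$ is obtained from $\mathcal DC$ by surgery on six circles in the kernel of $\theta$.

After cancelling the three new handles, $W'$ is built from $S^1\ttimes D^4$ by attaching six 2--handles. The homomorphism $\theta$ is an isomorphism on $\pi_1(S^1\ttimes D^4)$, so these handles are attached along null-homotopic circles in $\Theta$. Since $w_2(\partial W')=0$, Lemma \ref{lem:framing} gives $\partial W'\cong\Theta\cs6\SxS$. Finally, $\theta(\delta')=\pm1$, so $\delta'$ is a generator.
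\end{proof}

\section{Changing the matrix by surgery}\label{sec:surgery}

Suppose a 4--manifold $N$ has a specified boundary component $T^3$, and let $\alpha\in H_1(T^3)$ be primitive. We write $N(\alpha)$ for the result of attaching $T^2\times D^2$ so that $\{pt\}\times\partial D^2$ represents $\alpha$. This depends only on $\pm\alpha$. When $N$ is the exterior of a torus, these fillings are the \emph{surgeries} on that torus.

\subsection{A common exterior}\

Let $P$ be an oriented pair of pants. Choose generators $e_0,e_3$ of $\pi_1(P)$ that represent two of the oriented boundary circles, so that $e_0e_3$ is parallel to the third. Let $V=P\times S^1\times S^1$, and call the two circle factors $e_1$ and $e_2$. Then
$$\pi_1(V)=\langle e_0,e_3\rangle\times\langle e_1\rangle\times\langle e_2\rangle.$$
The three boundary components of $V$ have the following bases for their first homology:
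$$\partial_-V:\ (e_0,e_1,e_2),\qquad \partial_+V:\ (e_1,e_2,e_3),\qquad \partial_0V:\ (e_0+e_3,e_1,e_2).$$

Let $U$ be obtained from $V$ by identifying $\partial_-V$ with $\partial_+V$ by the linear map $e_i\mapsto e_{i+1}$, and let $Y\subset U$ be the resulting two-sided 3--torus. Then $\partial U=\partial_0V$, and
\begin{equation}\label{eq:pi1}
\pi_1(U)=\langle\,\pi_1(V),\,t\mid te_it^{-1}=e_{i+1}\text{ for }i=0,1,2\,\rangle.
\end{equation}
Let $\delta\subset U$ be a circle that represents $t$ and meets $Y$ transversely once. The bases $(e_0,e_1,e_2)$ and $(e_3,e_1,e_2)$ both give the boundary orientation, and the second is an even permutation of $(e_1,e_2,e_3)$. So our identification preserves the boundary orientations, and $\delta$ is orientation-reversing.

We identify $H_1(V)$ with the integer polynomials of degree at most three by setting $e_i=x^i$. Then $H_1(\partial U)$ is the span of $x^3+1$, $x$, and $x^2$. In particular, it contains $f_+$ and $f_-$.

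\begin{lemma}\label{lem:bundle}
There is a diffeomorphism $U(f_\pm)\cong M_{A_\pm}$ that takes $\delta$ to the zero section.
\end{lemma}

\begin{proof}
Write $f_\pm=e_0+e_3+be_1+ae_2$. Choose a map $u:P\to S^1\times S^1$ with $u_*(e_0)=0$ and $u_*(e_3)=-be_1-ae_2$. The diffeomorphism $(p,z)\mapsto(p,z+u(p))$ of $V$ takes $f_\pm$ to $e_0+e_3$. Filling $\partial_0V$ along $e_0+e_3$ caps off a boundary circle of $P$. Hence $V(f_\pm)\cong T^3\times I$, and $U(f_\pm)$ is a mapping torus of $T^3$.

The first homology of $V(f_\pm)$ is $\Z[x]/(f_\pm)$, and the identification of the two ends induces multiplication by $x$. Homotopic diffeomorphisms of $T^3$ are isotopic \cite{Wal}, so $U(f_\pm)\cong M_{A_\pm}$. Since $A_\pm-I$ is invertible over $\Z$, any two elements of $\pi_1(M_{A_\pm})$ that project to the same generator of $\pi_1(S^1)$ are conjugate. Thus $\delta$ is isotopic to the zero section.
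\end{proof}

\begin{lemma}\label{lem:trivial}
We have $U(e_1)\cong\Theta$, and $\delta$ generates its fundamental group.
\end{lemma}

\begin{proof}
Write $V=(P\times S^1)\times S^1$, where the last factor is $e_2$. Filling the third boundary torus of $P\times S^1$ along the circle fiber $e_1$ gives a connected sum $J_-\cs J_+$ of two solid tori. The summing sphere is the union of two meridian disks of the filling with the vertical annulus over an arc separating $e_0$ from $e_3$. Both solid tori have meridian $e_1$, and their cores are $e_0$ and $e_3$, respectively. So $V(e_1)=(J_-\cs J_+)\times S^1$.

Cut $U(e_1)$ along the product of the summing sphere with $S^1$. The result is the exterior of two circles $c_\pm=\{pt\}\times S^1\subset J_\pm\times S^1$ in the closed manifold
$$Z=(J_+\times S^1)\cup_Y(J_-\times S^1).$$
Use the coordinates of $\partial_+V$ on $Y$. Then $e_1$ bounds a disk on the first side and $e_2$ bounds a disk on the second. Therefore $Z\cong S^3\times S^1$, with fundamental group generated by $e_3$. In these coordinates $c_+$ is homotopic to $e_2$, which is trivial, while $c_-$ is homotopic to $e_3$. It follows that the exterior of $c_-\cup c_+$ is the interior connected sum
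$$(S^1\times D^3)\cs(D^2\times S^2).$$

We recover $U(e_1)$ by identifying the two boundary components of this manifold. Every diffeomorphism of $S^1\times S^2$ extends over $S^1\times D^3$ \cite{Glu}, so any union of $S^1\times D^3$ and $D^2\times S^2$ along their boundaries is $S^4$. Hence cutting $U(e_1)$ along the 3--sphere of the last connected sum gives $S^4$ minus two balls. So $U(e_1)$ is an $S^3$--bundle over the circle. It is non-orientable, and is therefore $\Theta$ by \cite{Cerf}. The circle $\delta$ is a generator because it meets $Y$ once.
\end{proof}

The three fillings we have considered lie on a line. If we set
$$\kappa=e_0-e_1-e_2+e_3=(x-1)(x^2-1),$$
then $(e_1,\kappa,e_2)$ is a basis of $H_1(\partial U)$, and
\begin{equation}\label{eq:line}
e_1+\kappa=f_+,\qquad e_1-\kappa=-f_-.
\end{equation}

\subsection{Twisting twice}\

The next lemma says that, after one stabilization, twisting a filling in a null-homotopic direction has period two. The proof uses the round handle argument of Baykur and Sunukjian \cite{BS}, and the symmetries involved are those of a Montesinos twin \cite{Mon}.

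\begin{lemma}\label{lem:twice}
Let $N$ be a connected 4--manifold with a boundary component $T^3$, and let $(m,\kappa,b)$ be a basis of $H_1(T^3)$. If $\kappa$ is null-homotopic in $N$, then
$$N(m)\cs\SxS\cong N(m+2\kappa)\cs\SxS.$$
\end{lemma}

\begin{proof}
Write $T^3=T^2\times S^1$, where $m$ and $\kappa$ span $H_1(T^2)$ and $b$ is the last factor. For primitive $\alpha\in H_1(T^2)$ we have $N(\alpha)=N\cup(J_\alpha\times S^1)$, where $J_\alpha$ is a solid torus with meridian $\alpha$. A class $\beta$ with $\alpha\cdot\beta=\pm1$ frames the core of $J_\alpha$. Together with the $b$ direction, it frames the core of $J_\alpha\times\{pt\}$ in $N(\alpha)$. Let $N[\alpha,\beta]$ be the result of surgery on this framed circle. We claim that
\begin{equation}\label{eq:twin}
N[\alpha,\beta]\cong N[\alpha,\pm\beta+2\alpha]\qquad\text{and}\qquad N[\alpha,\beta]\cong N[\beta,\alpha].
\end{equation}

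The first relation holds because $\pi_1(SO(3))$ has order two. For the second, attach a 2--handle to $J_\alpha\times I$ along the core with framing $\beta$. This gives a relative cobordism from $J_\alpha$ to $J_\beta$, and the dual handle is attached along the core of $J_\beta$ with framing $\alpha$. The product of this cobordism with $S^1$ has one 2--handle and one 3--handle. Extend it as a product over $N$. The level between the two handles is $N[\alpha,\beta]$ when seen from below and $N[\beta,\alpha]$ when seen from above.

Now push a linear curve representing $\kappa$ into a collar of $T^3$ in $N$. Let $N_0$ be the result of surgery on it with the translation-invariant framing, and let $N_1$ be the result with the other framing. If $m'=m+k\kappa$, this curve is isotopic in $N(m')$ to the core of $J_{m'}$, and
$$N_0(m')\cong N[m',\kappa],\qquad N_1(m')\cong N[m',\kappa+m'].$$
By \eqref{eq:twin},
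\begin{gather*}
N_0(m)\cong N[\kappa,m]\cong N[\kappa,m+2\kappa]\cong N_0(m+2\kappa),\\
N_1(m)\cong N[m+\kappa,m]\cong N[m+\kappa,m+2\kappa]\cong N_1(m+\kappa).
\end{gather*}
Applying the second line twice, we get $N_i(m)\cong N_i(m+2\kappa)$ for both values of $i$. Since $\kappa$ is null-homotopic, one of $N_0$ and $N_1$ is diffeomorphic to $N\cs\SxS$ relative to the boundary.
\end{proof}

\section{Main results}\label{sec:main}

We now assemble the pieces, restating the theorems with the notation introduced above. Theorem \ref{thm:RP4} is the case $X=\RP^4$ of the first one.

\begin{restated}{Theorem \ref{thm:general}}
Let $\gamma$ be an orientation-reversing circle in a connected 4--manifold $X$.
\begin{enumerate}
\item If $\gamma^2=1$ and $X_A$ is any Cappell--Shaneson modification along $\gamma$, then
$$X\cs K3\cong X_A\cs 11\SxS\quad\text{and}\quad X_A\cs K3\cong X\cs 11\SxS.$$
\item In general, $X\cs K3\cong X'\cs 10\SxS$, where $X'$ is a circle sum of $X$ with a closed manifold that does not depend on $X$.
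\end{enumerate}
\end{restated}

\begin{proof}
Suppose $\gamma^2=1$. The link $L$ of Proposition \ref{prop:K3} misses $\delta$, so it lies in $X_A$. Surgery on it gives $X\cs_{\gamma=\delta}(\Theta\cs K3)$, which is $X\cs K3$ by Lemma \ref{lem:unit}. The components of $L$ lie in a fiber, so they are null-homotopic in $X_A$. If $X$ is almost spin, then so is $X\cs K3$. If $X$ is not almost spin, then neither is $X_A$. In both cases Lemma \ref{lem:framing} gives the first diffeomorphism.

For the second, use an isotopy of $M_A$ to write $X_A=X\cs_{\gamma=\delta'}M_A$. Then $\delta$ is an orientation-reversing circle in $X_A$ whose square is null-homotopic. Let $X_{AA}$ be the Cappell--Shaneson modification of $X_A$ along $\delta$, with the same matrix and the identity gluing. Then
$$X_{AA}=X\cs_{\gamma=\delta'}\mathcal DC.$$
Both fiber groups die in $\pi_1(X_{AA})$, so the six circles of Proposition \ref{prop:double} are null-homotopic there. By Lemma \ref{lem:unit}, surgery on them gives $X\cs6\SxS$. Lemma \ref{lem:framing} applies as before, so
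$$X_{AA}\cs6\SxS\cong X\cs6\SxS.$$
Now the first diffeomorphism, with $X_A$ in place of $X$, gives
$$X_A\cs K3\cong X_{AA}\cs11\SxS\cong X\cs11\SxS.$$

For part (2), apply Proposition \ref{prop:K3} to $A_+$, choosing the first component of $L$ to represent $1\in\Z[x]/(f_+)$. This element normally generates the fiber group in $\pi_1(M_{A_+})$. Let $M'$ be the result of surgery on this component alone, and let $X'=X\cs_{\gamma=\delta}M'$. The other ten components of $L$ are null-homotopic in $M'$, and hence in $X'$. Surgery on them gives $X\cs K3$, and Lemma \ref{lem:framing} completes the proof.
\end{proof}

\begin{restated}{Theorem \ref{thm:torus}}
Let $X_A$ be a Cappell--Shaneson modification of $X$ along $\gamma$. There is a torus $T\subset\nu\gamma$ with trivial normal bundle, null-homotopic in $\nu\gamma$, and a basis $(m,\kappa,b)$ of $H_1(\partial\nu T)$ with $m$ the meridian, such that the manifolds $X_k=(X\setminus\nu T)(m+k\kappa)$ have the following properties.
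\begin{enumerate}
\item $X_{\pm1}$ is a Cappell--Shaneson modification of $X$ along $\gamma$ with matrix $A_\pm$, and one of these two manifolds is $X_A$.
\item $X_k\cs\SxS\cong X_{k+2}\cs\SxS$ for all $k$.
\end{enumerate}
\end{restated}

\begin{proof}
By Lemma \ref{lem:matrices} we may assume that $A$ is $A_+$ or $A_-$. Lemma \ref{lem:bundle} then turns the gluing that defines $X_A$ into a gluing between $\gamma$ and $\delta\subset U$. Use it to form
$$N=X\cs_{\gamma=\delta}U.$$
By Lemmas \ref{lem:trivial} and \ref{lem:unit}, $N(e_1)\cong X$, with $U(e_1)\setminus\nu\delta$ corresponding to $\nu\gamma$. Let $T\subset\nu\gamma$ be the core of the filling. Its exterior is $N$, and we take $(m,\kappa,b)=(e_1,\kappa,e_2)$.

Intersection with $Y$ gives an isomorphism $\pi_1(U(e_1))\to\Z$. Since $T$ misses $Y$, the map $\pi_1(T)\to\pi_1(\nu\gamma)$ is trivial. As $\nu\gamma$ is aspherical, $T$ is null-homotopic in it.

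We have $X_k=X\cs_{\gamma=\delta}U(e_1+k\kappa)$, so part (1) follows from \eqref{eq:line} and Lemma \ref{lem:bundle}.

For part (2), note that $t^2=1$ in $\pi_1(N)$. The relations \eqref{eq:pi1} then give $e_0=e_2$ and $e_1=e_3$. The curve $\kappa$ is freely homotopic to $e_0e_3e_1^{-1}e_2^{-1}$, so it is null-homotopic in $N$. Now apply Lemma \ref{lem:twice} to the basis $(m+k\kappa,\kappa,b)$.
\end{proof}

\section{Homotopy projective spaces}\label{sec:RP4}

Theorem \ref{thm:torus} compares two modifications made with corresponding gluings. To compare all Cappell--Shaneson $\RP^4$'s we must also vary the gluing, and it is enough to do so for one of the two matrices.

\begin{lemma}\label{lem:gluing}
The Cappell--Shaneson $\RP^4$ with matrix $A_-$ does not depend on the gluing.
\end{lemma}

\begin{proof}
Let $A=A_-$, and let $E$ be the normal bundle of $\delta$ in $M_A$. Two gluings differ by an automorphism of $E$. We may change a gluing by the derivative of any diffeomorphism of $(\RP^4,\RP^1)$ or of $(M_A,\delta)$, deformed to be orthogonal, without changing the circle sum.

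A projective linear map reverses $\RP^1$, so we may assume that the automorphism covers the identity of $\delta$. Every matrix in $GL(3,\Z)$ that commutes with $A$ acts on $(M_A,\delta)$ fiber by fiber. Using $-I$, we may assume that the automorphism has determinant one. Now $E\cong\ell\otimes\R^3$, where $\ell$ is the M\"obius line bundle, so such automorphisms are loops in $SO(3)$. There are two homotopy classes of these, and it remains to realize the non-trivial one.

The matrix $A-I$ commutes with $A$ and has determinant $-f_-(1)=1$. The polynomial $f_-$ has one root in each of the intervals $(-2,-1)$, $(0,1)$, and $(1,2)$. The eigenlines of $A$ therefore split $E$ as $\ell\oplus\R\oplus\R$, and $A-I$ acts on these three summands by scalars with signs $-$, $-$, and $+$. The mapping torus of this automorphism is a vector bundle over $\delta\times S^1$. If $y$ and $z$ generate the mod 2 first cohomology of the two factors, its total Stiefel--Whitney class is $(1+y+z)(1+z)$. So it has $w_2=yz\neq0$. The mapping torus of the identity has $w_2=0$, so $A-I$ induces the non-trivial class.
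\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
Let $Q_-$ be the manifold of Lemma \ref{lem:gluing}, and let $Q$ be any Cappell--Shaneson $\RP^4$. Apply Theorem \ref{thm:torus} to $Q$. Then $X_{-1}\cong Q_-$, while $Q$ is $X_1$ or $X_{-1}$. In either case $Q\cs\SxS\cong Q_-\cs\SxS$.
\end{proof}

Fix a torus $T\subset\RP^4$ as in Theorem \ref{thm:torus}, and write $Q_k$ for the surgered manifolds. Each $Q_k$ is stably diffeomorphic to $Q_0=\RP^4$ or to $Q_1$. So it has fundamental group $\Z/2$ and Euler characteristic one, and it is the quotient of a homotopy 4--sphere by a free involution. Combining our theorems with the fact that $Q_1$ is not stably diffeomorphic to $\RP^4$ \cite{CS}, we obtain the following.

\begin{corollary}
Each $Q_k$ is homotopy equivalent to $\RP^4$. If $k$ is even, then $Q_k\cs\SxS\cong\RP^4\cs\SxS$. If $k$ is odd, then $Q_k$ is not stably diffeomorphic to $\RP^4$, and both diffeomorphisms of Theorem \ref{thm:RP4} hold with $Q_k$ in place of $Q$.
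\end{corollary}

In this notation, the question of Torres asks whether $Q_1\cong Q_{-1}$. We do not know how many diffeomorphism types occur among the $Q_k$. Torres also asks whether the exotic $\RP^4$ of Fintushel and Stern is a Cappell--Shaneson $\RP^4$ \cite[Question R]{Tor}. Our arguments do not apply to their manifold, but Theorem \ref{thm:RP4} suggests a weaker question.

\begin{question}
If $R$ is the Fintushel--Stern exotic $\RP^4$, is $R\cs11\SxS$ diffeomorphic to $\RP^4\cs K3$?
\end{question}

\end{document}
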